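\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\chrg}{\operatorname{charge}}

\title{A Short Analysis of Local Search for the Maximum Weight\\
Independent Set Problem in $d$-Claw Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neuwohner proved in 2021 that the Maximum Weight Independent Set Problem in
$d$-claw free graphs can be approximated within $\frac{d-1+\epsilon_d}{2}$,
where $0\le\epsilon_d\le1$ and $\epsilon_d\to0$. Her algorithm takes
quasi-polynomial time in general, and polynomial time for weighted
$(d-1)$-Set Packing. We give a self-contained proof of this theorem in about
two pages. It rests on one observation: a certain way of subtracting equal
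amounts of squared weight from adjacent vertices preserves local optimality,
up to a constant factor in the size of the improvements. Repeating this step
and applying the Cauchy--Schwarz inequality shows that improvements of constant
size achieve the ratio $\max\{\frac k2,\sqrt k\}+\epsilon$, where $k=d-1$.
In particular, the running time is polynomial on all $d$-claw free graphs.
\end{abstract}

\section{Introduction}

A \emph{$d$-claw} is a star with $d$ leaves, its \emph{talons}, and a graph is
\emph{$d$-claw free} if it has no induced $d$-claw. The Maximum Weight
Independent Set Problem (MWIS) asks for a heaviest set of pairwise non-adjacent
vertices in a graph $G=(V,E)$ with weights $w:V\to\mathbb R_{>0}$. An important
special case is weighted $k$-Set Packing, where one looks for a heaviest
disjoint sub-family among given sets of size at most $k$. Joining any two
intersecting sets produces the \emph{conflict graph} of the instance. This graph
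is $(k+1)$-claw free, and its independent sets are the packings. Throughout,
$d\ge3$ is a constant and $k:=d-1$.

For unit weights, Hurkens and Schrijver~\cite{HS} obtained the ratio
$\frac k2+\epsilon$ with local improvements of constant size. For set packing,
improvements of logarithmic size and color coding later gave
$\frac{k+1}3+\epsilon$~\cite{Cygan,FY}.

For general weights, the same constant-size search has a ratio of about
$k-1$~\cite{AH}. Berman~\cite{Berman} reached $\frac{k+1}2+\epsilon$ by
improving the sum of the \emph{squared} weights instead. Neuwohner first lowered
this bound slightly~\cite{NeuSTACS}, and then obtained
$\frac k2+o(1)$ with her algorithm LogImp~\cite{Neu}, which uses improvements of
logarithmic size. The latter result is the subject of this paper. Thiery and
Ward~\cite{TW} obtained $\frac k2+\frac16+o(1)$ with improvements of size
$\mathcal O(k^3)$. They suggested that their approach might extend to $\sqrt3$
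for $k=3$ and to $\frac k2$ for all $k\ge4$. A layered analysis in Thiery's
thesis~\cite{Thiery} approaches these values for $k=3$ and for
$k\ge7$.\footnote{We could not consult the thesis itself. The result for $k=3$
is described in~\cite{TX,WYY}. The range $k\ge7$ is quoted from memory.}

Better ratios are known for algorithms that go beyond such a search. For set
packing, the unweighted algorithms have been used as subroutines to push the
coefficient of $k$ below $\frac12$~\cite{NeuSODA,ST,TZ}. Hajiaghayi and
Mittal~\cite{HM} reach $\frac k4+o(k)$, even in $(k+1)$-claw free graphs (see
also~\cite{Almost}). For $k=3$, adding a second phase to local search gives
$1.6908$~\cite{TX} and $\frac32+\epsilon$~\cite{WYY}.

\section{Our Contribution}

We give a short proof of the main theorem of~\cite{Neu}.

\begin{theorem}[{\cite[Theorem 1]{Neu}}]\label{thm:source}
There are numbers $\epsilon_d\in[0,1]$, $d\ge3$, with
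$\lim_{d\to\infty}\epsilon_d=0$ such that for every fixed $d\ge3$, the MWIS in
$d$-claw free graphs has a quasi-polynomial time
$\frac{d-1+\epsilon_d}2$-approximation algorithm. For conflict graphs of given
instances of weighted $(d-1)$-Set Packing, the running time is polynomial.
\end{theorem}

Our argument yields the following stronger statement, where
\[
\rho:=\max\Bigl\{\frac k2,\sqrt k\Bigr\}.
\]

\begin{theorem}\label{thm:poly}
For all fixed $k\ge2$ and $\epsilon>0$, local search on the squared weights
gives a polynomial time $(\rho+\epsilon)$-approximation for the MWIS in
$(k+1)$-claw free graphs.
\end{theorem}

Up to $\epsilon$, these are the values suggested in~\cite{TW}. We do not know of
an earlier proof for $k\in\{4,5,6\}$.

The idea is as follows. Let $A$ be a local optimum and $A^*$ an optimum. Each
$u\in A^*$ determines by how much its squared weight exceeds that of its
neighbors in $A$, leaving out the heaviest one. This excess is subtracted both
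from $u$ and from that heaviest neighbor. The set $A$ remains locally optimal
for smaller improvements, so we can repeat the step $T$ times, and no value on
$A$ becomes negative. Each round bounds $w(A^*)$ by $\rho\cdot w(A)$ plus an
error, and the $T$ errors add up to at most $w(A)$.

In comparison, the proof in~\cite{Neu} sorts the vertices of $A^*$ into five
types, establishes a weighted version of a lemma of Berman and F\"urer~\cite{BF}
on short cycles, and checks fourteen conditions on its parameters. It also uses
\cite{NeuSTACS} for small $d$ and color coding for the running time. We need none
of these steps. Nor do we need the auxiliary graph of vertices of similar weight
by which~\cite{TW} assembles claws into larger improvements. For large $d$,
Theorem~\ref{thm:source} also follows from~\cite{HM}, which rounds a
strengthened linear relaxation by means of a quadratic potential and weight
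classes. The results of~\cite{NeuSODA,ST,TZ} are stated for set systems and
build on the algorithms of~\cite{Cygan,FY}.

The work closest to ours in method is that of Wang, Yu and Yu~\cite{WYY}, who
treat $k=3$ and the exponent $\frac{12}7$. Two of our ingredients appear there.
One is the splitting of powered weights into residuals and amounts on edges, such
that each vertex of $A^*$ is covered by its edges and by all neighboring
residuals but the largest. The other is the averaging of the error over the
depth. They construct the splitting by unfolding the graph into computation
trees and projecting improvements back, and they evaluate it by a case analysis
for degree three. What we add is Lemma~\ref{lem:cancel}, which replaces the trees
by a one-step invariant, and the charges~\eqref{eq:charge}, which handle every
$k$ without case distinctions. Squared weights and the excess with respect to a
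heaviest neighbor are due to Berman~\cite{Berman}; up to normalization, the
excess is the \emph{contribution} of~\cite{NeuSTACS,Neu}. Subtracting weight from
both ends of an edge is familiar from the local ratio technique~\cite{BE} and
from reduction rules for the MWIS~\cite{LSSWZ}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cancel} proves the
invariant. Section~\ref{sec:algo} states the algorithm and proves both theorems.
Appendix~\ref{app} is not needed for them. It gives a short proof of the
guarantee that~\cite{Neu} establishes for the particular algorithm LogImp.

\section{Preliminaries}\label{sec:prelim}

For a function $f$ on vertices and a vertex set $U$, let
$f(U):=\sum_{u\in U}f(u)$. In particular, $w^2(U)$ is a sum of squares.

\begin{definition}[Local improvement \cite{Berman,Neu}]
For $X,A\subseteq V$, let $N(X,A)$ be the set of vertices of $A$ that lie in $X$
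or have a neighbor in $X$. If $A$ and $X$ are independent and
$w^2(X)>w^2(N(X,A))$, then $X$ is a \emph{local improvement} of $A$ of
\emph{size} $|X|$.
\end{definition}

In this case, $(A\setminus N(X,A))\cup X$ is independent, and its squared weight
exceeds that of $A$ by $w^2(X)-w^2(N(X,A))$.

\begin{definition}[Comparison graph]
Let $A$ and $A^*$ be independent in $G$. Their \emph{comparison graph} $H$ is the
bipartite graph on disjoint copies of $A$ and $A^*$ in which $u\in A^*$ and
$v\in A$ are joined if they are adjacent or equal in $G$. We write $N(\cdot)$,
with a single argument, for neighborhoods in $H$.
\end{definition}

Thus $N(X)=N(X,A)$ for $X\subseteq A^*$. If $G$ is $(k+1)$-claw free, all degrees
in $H$ are at most~$k$. Indeed, the copies of a vertex of $A\cap A^*$ have degree
one, and every other vertex forms an induced star in $G$ with its neighbors in
$H$. If $A$ is a maximal independent set, then no vertex of $A^*$ is isolated
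in~$H$.

\section{Cancelling weight preserves local optimality}\label{sec:cancel}

In this section, $H$ is a bipartite graph with sides $A$ and $A^*$ and maximum
degree at most $k$, and no vertex of $A^*$ is isolated.

\begin{definition}[Stable function]
Let $s\ge1$. A function $q:V(H)\to\mathbb R$ is \emph{$s$-stable} if
\[
q(X)\le q(Y)\qquad\text{for all $X\subseteq A^*$ and $Y\subseteq A$ with
$N(X)\subseteq Y$ and $|Y|\le s$.}
\]
\end{definition}

The choice $X=\emptyset$, $Y=\{v\}$ shows that an $s$-stable function is
non-negative on $A$.

\begin{definition}[Cancellation round]\label{def:round}
Let $q:V(H)\to\mathbb R$. For every $u\in A^*$, choose $n(u)\in N(u)$ with
$q(n(u))$ maximum, and set
\[
c(u):=\max\bigl\{0,\;q(u)-q(N(u)\setminus\{n(u)\})\bigr\}.
\]
A \emph{cancellation round} subtracts $c(u)$ from both ends of the edge
$\{u,n(u)\}$, simultaneously for all $u\in A^*$. Its result $q'$ is given by
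\[
q'(u):=q(u)-c(u)\quad(u\in A^*),\qquad
q'(v):=q(v)-\sum_{u:\,n(u)=v}c(u)\quad(v\in A).
\]
\end{definition}

\begin{lemma}\label{lem:cancel}
Let $s\ge1$. If $q$ is $k^2s$-stable, then $q'$ is $s$-stable.
\end{lemma}

\begin{proof}
Let $X\subseteq A^*$ and $N(X)\subseteq Y\subseteq A$ with $|Y|\le s$. Define
\[
Z:=\{u\in A^*\setminus X:\ n(u)\in Y,\ c(u)>0\}.
\]
We have $q'(X)=q(X)-c(X)$. As $n(u)\in Y$ for all $u\in X$, we also have
$q'(Y)=q(Y)-c(X)-c(Z)$. Hence,
\begin{align*}
q'(X)-q'(Y)&=q(X)+c(Z)-q(Y)\\
&=q(X\cup Z)-q(Y)-\sum_{u\in Z}q(N(u)\setminus\{n(u)\})\\
&\le q(X\cup Z)-q(Y\cup N(Z)).
\end{align*}
The inequality holds because $q\ge0$ on $A$, and because $Y$ and the sets
$N(u)\setminus\{n(u)\}$, $u\in Z$, cover $Y\cup N(Z)$. Since $Z\subseteq N(Y)$,
we have $|Z|\le ks$, and so
\[
|Y\cup N(Z)|\le s+(k-1)ks\le k^2s.
\]
Moreover, $N(X\cup Z)\subseteq Y\cup N(Z)$. The stability of $q$ therefore gives
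$q(X\cup Z)\le q(Y\cup N(Z))$, and $q'(X)\le q'(Y)$ follows.
\end{proof}

\section{Obtaining the Approximation Factor}\label{sec:algo}

\subsection{The Algorithm}

The algorithm is Berman's local search with larger improvements, as
in~\cite{NeuSTACS,TW}. It depends on an integer $T\ge1$.

\begin{quote}
\textbf{Algorithm 1.} Start with $A=\emptyset$. As long as $A$ has a local
improvement $X$ of size at most $k^{2T+1}$, replace $A$ by
$(A\setminus N(X,A))\cup X$. Return $A$.
\end{quote}

\begin{theorem}\label{thm:gap}
Let $G$ be $(k+1)$-claw free with positive weights $w$, and let $A$ be an
independent set without local improvements of size at most $k^{2T+1}$. Then
every independent set $A^*$ satisfies
\[
w(A^*)\le\Bigl(\rho+\frac1T\Bigr)\cdot w(A).
\]
\end{theorem}

We first derive the two theorems of Section~2 from this bound, using the
customary truncation of weights~\cite{CH,Berman}.

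\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:source}, assuming
Theorem~\ref{thm:gap}]
Let $T:=\lceil2/\epsilon\rceil$, let $z$ be a vertex of maximum weight, and set
\[
\mu:=\frac{w(z)}{T|V|},\qquad \bar w:=\lfloor w/\mu\rfloor.
\]
Delete the vertices with $\bar w=0$ and run Algorithm~1 with the weights
$\bar w$. The integer $\bar w^2(A)$ grows in every iteration and never exceeds
$T^2|V|^3$. Each iteration enumerates vertex sets of constant size. So the
running time is polynomial.

Let $A$ be the output and $A^*$ an optimum for $w$. As $\{z\}$ is not a local
improvement, $\bar w^2(z)\le\bar w^2(A)\le(\bar w(A))^2$. Thus
$w(z)=\mu\bar w(z)\le\mu\bar w(A)\le w(A)$. Theorem~\ref{thm:gap}, applied to
$\bar w$ and the undeleted part of $A^*$, now gives
\[
w(A^*)\le\mu\bar w(A^*)+\mu|V|
\le\Bigl(\rho+\frac1T\Bigr)\mu\bar w(A)+\frac{w(z)}T
\le(\rho+\epsilon)\cdot w(A).
\]
This proves Theorem~\ref{thm:poly}.

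For Theorem~\ref{thm:source}, take $\epsilon:=\frac1{10d}$. The ratio then equals
$\frac{d-1+\epsilon_d}2$ with $\epsilon_d:=2\rho-k+\frac1{5d}>0$. We have
$\epsilon_3=2\sqrt2-2+\frac1{15}<1$, $\epsilon_4=2\sqrt3-3+\frac1{20}<1$, and
$\epsilon_d=\frac1{5d}$ for $d\ge5$. The algorithm runs in polynomial time on all
$d$-claw free graphs, which covers both assertions on the running time.
\end{proof}

\subsection{Analysis of the Performance Ratio}

One elementary inequality takes us from squared weights back to weights.

\begin{lemma}\label{lem:roots}
Let $p_1,\dots,p_r,m_1,\dots,m_r\ge0$, where $r\ge1$ and $p_1=\max_ip_i$. Then
\[
\sum_{i=2}^rp_i+\sum_{i=1}^rm_i
\le\Bigl(\sum_{i=1}^r\sqrt{p_i/4+m_i}\Bigr)^2.
\]
\end{lemma}

\begin{proof}
With $a:=\sqrt{p_1}$ and $b:=\sum_{i\ge2}\sqrt{p_i}$, we have
\[
\sum_{i\ge2}p_i\le ab\le\Bigl(\frac{a+b}2\Bigr)^2
=\Bigl(\sum_{i=1}^r\sqrt{p_i/4}\Bigr)^2.
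\]
Expand the last square and replace each $p_i/4$ by $p_i/4+m_i$. The diagonal
terms grow by $\sum_im_i$ in total, and no mixed term decreases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
As $A$ has no improvement of size one, it is maximal. So
Section~\ref{sec:cancel} applies to the comparison graph $H$ of $A$ and $A^*$.
The function $q_0:=w^2$ is $k^{2T}$-stable. Indeed, if $N(X)\subseteq Y$ and
$|Y|\le k^{2T}$, then $X\subseteq N(Y)$ has at most $k^{2T+1}$ elements, and
therefore $w^2(X)\le w^2(N(X))\le w^2(Y)$.

Perform $T$ successive cancellation rounds, choosing the map $n$ anew in each,
and call the results $q_1,\dots,q_T$. By Lemma~\ref{lem:cancel}, $q_t$ is
$k^{2(T-t)}$-stable. In particular,
\begin{equation}\label{eq:monotone}
w^2(v)=q_0(v)\ge q_1(v)\ge\dots\ge q_T(v)\ge0\qquad\text{for all }v\in A.
\end{equation}
Fix $t\in\{1,\dots,T\}$. For an edge $xy$ of $H$, let $m_t(xy)\ge0$ be the total
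amount cancelled along it in the first $t$ rounds. Then
\begin{equation}\label{eq:balance}
w^2(x)=q_t(x)+\sum_{y\in N(x)}m_t(xy)\qquad\text{for all }x\in V(H).
\end{equation}
For $u\in A^*$ and $v\in N(u)$, define
\begin{equation}\label{eq:charge}
\chrg(u,v):=\sqrt{q_{t-1}(v)/4+m_t(uv)}.
\end{equation}

\emph{Charges sent by $u\in A^*$.} By Definition~\ref{def:round}, we have
$q_t(u)\le q_{t-1}(N(u)\setminus\{n(u)\})$, where $n(u)$ maximizes $q_{t-1}$ on
$N(u)$. We insert this into~\eqref{eq:balance} and apply Lemma~\ref{lem:roots} to
the numbers $q_{t-1}(v)$ and $m_t(uv)$, $v\in N(u)$. The result is
\[
w(u)\le\sum_{v\in N(u)}\chrg(u,v).
\]

\emph{Charges received by $v\in A$.} Let $\Delta_t(v):=q_{t-1}(v)-q_t(v)$. The
Cauchy--Schwarz inequality, $|N(v)|\le k$ and~\eqref{eq:balance} give
\begin{align*}
\Bigl(\sum_{u\in N(v)}\chrg(u,v)\Bigr)^2
&\le k\Bigl(\frac k4\,q_{t-1}(v)+w^2(v)-q_t(v)\Bigr)\\
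&=\frac{k^2}4\,q_{t-1}(v)+k\bigl(w^2(v)-q_{t-1}(v)\bigr)+k\Delta_t(v)\\
&\le\rho^2w^2(v)+2\rho\,\Delta_t(v)
\;\le\;\Bigl(\rho\,w(v)+\frac{\Delta_t(v)}{w(v)}\Bigr)^2.
\end{align*}
The last line uses~\eqref{eq:monotone} together with $k\le2\rho$ and
$k\le\rho^2$.

Comparing the charges sent and received, we obtain
\[
w(A^*)\le\rho\cdot w(A)+\sum_{v\in A}\frac{\Delta_t(v)}{w(v)}
\qquad\text{for }t=1,\dots,T.
\]
By~\eqref{eq:monotone}, $\sum_{t=1}^T\Delta_t(v)\le w^2(v)$. Hence, the average
of these $T$ inequalities yields $w(A^*)\le\rho\cdot w(A)+\frac1T\cdot w(A)$.
\end{proof}

This completes the proof of Theorems~\ref{thm:source} and~\ref{thm:poly}.

\section{Conclusion}

The main theorem of~\cite{Neu} follows from one invariant of local optimality
and one inequality for square roots, and it holds with improvements of constant
size. The exponent of our running time is $k^{\mathcal O(1/\epsilon)}$. For set
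packing, this is larger than the exponent obtained by color coding
in~\cite{Neu}, and we have not tried to reduce it.

Known examples show that $\rho$ cannot be lowered in Theorem~\ref{thm:gap}. The
center of a $k$-claw, with weight $\sqrt k$ against talons of weight one, has no
local improvement at all~\cite{TW}. The separate lower bound theorem
of~\cite{Neu}, which we neither use nor reprove, excludes ratios below $\frac k2$
even for improvements of logarithmic size and any fixed power of the weights.

\appendix
\section{The guarantee of LogImp}\label{app}

In~\cite{Neu}, Theorem~\ref{thm:source} is deduced from a bound for LogImp. Our
proof bypasses that bound, but it too has a short proof, which we include for
completeness. The strategy in this appendix is Neuwohner's, and the
identity~\eqref{eq:slack} is a variant of the slack formula of~\cite{TW}.

Let $A$ be a maximal independent set. For $u\in V$, let $n(u)$ and $n_2(u)$ be a
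heaviest and a second heaviest vertex of $N(\{u\},A)$, the latter if it exists.
Put
\[
g(u):=w^2(u)-w^2(N(\{u\},A)\setminus\{n(u)\}).
\]
LogImp stops at a maximal independent set $A$ that is not improved by the talons
of any claw centered in $A$, and that has no \emph{circular improvement}. The
latter is an independent set $X\subseteq V\setminus A$, partitioned into $U$ and
sets $Y_v$, $v\in V(C)$, with the following properties:
\begin{itemize}
\item The edges $\{n(u),n_2(u)\}$, $u\in U$, form a cycle $C$ of length at most
$4\log_2|V|$. Two parallel edges count as a cycle.
\item Each $Y_v$ has at most $k$ elements, all of which $n$ maps to $v$.
\item Every $u\in U$ satisfies
\begin{equation}\label{eq:circ}
2g(u)+g(Y_{n(u)})+g(Y_{n_2(u)})>w^2(n(u))-w^2(n_2(u)).
\end{equation}
\end{itemize}
Inequality~\eqref{eq:circ} is condition (iii) of the definition in~\cite{Neu},
rearranged. Summing it over $U$ gives
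$g(X)+\sum_{u\in U}w^2(n_2(u))>w^2(V(C))$. The left-hand side is at most
$w^2(X)-w^2(N(X,A)\setminus V(C))$, so every such $X$ is a local improvement.

\begin{theorem}[\cite{Neu}, there for $k\ge200000/\delta^3$]
Let $0<\delta\le1$ and $k\ge1000/\delta^2$. In a $(k+1)$-claw free graph, the
output $A$ of LogImp and any independent set $A^*$ satisfy
$w(A^*)\le\frac{k+\delta}2\cdot w(A)$.
\end{theorem}

\begin{proof}
We work in the comparison graph, and we may assume that $2w(A^*)\ge k\,w(A)$.
Let $\eta:=\sqrt\delta/8$ and $c:=\max\{0,g\}$. For $v\in A$, let
$\Delta(v):=\sum_{u\in A^*:\,n(u)=v}c(u)$. Then $\Delta(v)\le w^2(v)$: for
$v\in A^*$ equality holds, and for $v\notin A^*$ a larger value would give an
improving claw centered at $v$. Define
\[
B:=\{v\in A:\Delta(v)\ge16\eta^2w^2(v)\},\qquad
\tau(u):=w(N(u))-2w(u)+\frac{2c(u)}{w(n(u))}\quad(u\in A^*).
\]
Call $u\in A^*$ \emph{regular} if $\tau(u)\le\eta^2w(n(u))$.

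\emph{A single vertex $u\in A^*$.} Scale the weights so that $w(n(u))=1$. Let
$x:=w(u)$, and let $S$ and $Q$ be the total weight and the total squared weight
of $N(u)\setminus\{n(u)\}$. As $2c=g+|g|$ and $g(u)=x^2-Q$, we have
\begin{equation}\label{eq:slack}
\tau(u)=(x-1)^2+(S-Q)+|x^2-Q|,
\end{equation}
and all three terms are non-negative. From $x^2\le2+2(x-1)^2$ we get
$S\le2+2\tau(u)$. If $u$ is not regular, this yields
$w(N(u))=1+S\le5\tau(u)/\eta^2$.

If $u$ is regular, then $|x-1|\le\eta$ and $|S-x^2|\le\eta^2$, so
$\frac12\le S\le1+2\eta+2\eta^2$. In particular, $n_2(u)$ exists. Its weight $b$
satisfies $(1-b)S\le S-Q\le\eta^2$, so $b\ge1-2\eta^2$. The remaining neighbors
have total weight $S-b\le2\eta+4\eta^2\le\frac12$. Each of them thus contributes
at least half of its weight to $S-Q$, and $S-b\le2\tau(u)$. After undoing the
scaling, we also have, for regular $u$,
\begin{equation}\label{eq:regular}
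|g(u)|\le\eta^2w^2(n(u)),\qquad
w^2(n_2(u))\ge(1-4\eta^2)\,w^2(n(u))\ge\tfrac12w^2(n(u)).
\end{equation}

\emph{Summation.} By~\eqref{eq:slack}, $\tau(u)\ge c(u)/w(n(u))$ for all
$u\in A^*$. Summing this over $A^*$ gives
\begin{equation}\label{eq:berman}
2w(A^*)\le k\,w(A)+\sum_{v\in A}\frac{\Delta(v)}{w(v)}
\le(k+16\eta^2)\,w(A)+w(B).
\end{equation}
The definition of $\tau$ and our initial assumption further give
\[
\sum_{v\in A}(k-|N(v)|)\,w(v)+\tau(A^*)
=k\,w(A)-2w(A^*)+2\sum_{v\in A}\frac{\Delta(v)}{w(v)}\le2w(A).
\]
Let $R$ be the multigraph on $A$ with one edge $\{n(u),n_2(u)\}$ for each regular
$u$. We have seen that for every $u\in A^*$, the neighbors that receive no edge
of $R$ from $u$ weigh at most $5\tau(u)/\eta^2$ in total. Therefore,
\begin{equation}\label{eq:deficit}
\sum_{v\in A}(k-\deg_R(v))\,w(v)\le\frac{10}{\eta^2}\,w(A),
\end{equation}
where every summand is non-negative.

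\emph{The edges meeting $B$.} Let $R_B$ consist of the edges of $R$ with an end
in $B$. Suppose that $R_B$ contains a cycle $C$ of length at most $4\log_2|V|$,
and let $U\subseteq A^*$ correspond to its edges. For $v\in V(C)$, put
$Y_v:=\{y\in A^*\setminus U:n(y)=v,\ g(y)>0\}$. The sets $U$ and $Y_v$ avoid
$A\cap A^*$, since the two copies of a common vertex form an isolated edge of
the comparison graph. At most two vertices $u\in U$ have $n(u)=v$, so
\eqref{eq:regular} gives $g(Y_v)\ge14\eta^2w^2(v)$ for $v\in V(C)\cap B$. Again
by~\eqref{eq:regular}, the left-hand side of~\eqref{eq:circ} is at least
$(7-2)\eta^2w^2(n(u))$, and its right-hand side is at most $4\eta^2w^2(n(u))$.
We obtain a circular improvement, a contradiction.

By breadth-first search, a loopless multigraph of minimum degree at least three
on $\ell\ge2$ vertices has a cycle of length at most
$2\lceil\log_2\ell\rceil\le4\log_2\ell$. So we can empty $R_B$ by repeatedly
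deleting a vertex $v$ of degree at most two. By~\eqref{eq:regular}, the two ends
of an edge deleted with $v$ weigh at most $3w(v)$ together. Hence,
$\sum_{v\in B}\deg_R(v)\,w(v)\le6w(A)$. Adding~\eqref{eq:deficit} gives
\[
w(B)\le\frac{6+640/\delta}{k}\,w(A)\le\frac{3\delta}4\,w(A).
\]
As $16\eta^2=\delta/4$, the claim follows from~\eqref{eq:berman}.
\end{proof}

\end{document}
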